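\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dvg}{\operatorname{div}}

\begin{document}

\title[Time Reversal of Perpetuities]{A Short Proof of the Time-Reversal
Theorem for Continuous-Time Perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kardaras and Robertson showed that the joint law of a continuous-time
perpetuity and its ergodic diffusion factor is the almost sure limit of the
empirical laws along one path of a time-reversed diffusion. We give a short
proof. When the model is extended to negative times, every solution of the
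reversed equation is asymptotically equivalent to the perpetuity itself, read
backwards, and Birkhoff's theorem applies. Degenerate noise and merely
measurable cash flows need no separate treatment. The original integrability
conditions can be replaced by the weaker requirement that the perpetuity be
positive and finite.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}

This note concerns the perpetuity
\begin{equation}\label{eq:X0}
X_0:=\int_0^\infty D_t f(Z_t)\ud t .
\end{equation}
Here $f\ge0$ is a payment rate, and the stationary ergodic factor $Z$ and the
discount $D$ solve
\begin{align}
\mathrm dZ_t&=m(Z_t)\ud t+\sigma(Z_t)\ud W_t,\label{eq:Z}\\
\mathrm dD_t&=-D_t\big(a(Z_t)\ud t+\theta(Z_t)'\sigma(Z_t)\ud W_t
 +\eta(Z_t)'\ud B_t\big),\qquad D_0=1,\label{eq:D}
\end{align}
for independent Brownian motions $W$ and $B$ of dimensions $d$ and $k$.
Kardaras and Robertson \cite[Theorem 2.4]{KR} construct a diffusion
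$(\zeta,\chi^x)$, with $\chi^x_0=x$, whose empirical laws converge almost
surely to the law of $(Z_0,X_0)$, simultaneously for all
$x>0$.\footnote{Numbering and comparisons refer to the arXiv version of
\cite{KR}.}

Their proof, the only one known to us, starts with the case $|\eta|>0$,
$f\in C^2$. There a partial differential equation for the conditional
distribution function of $X_0$, together with an adjoint calculation, yields an
invariant density for the reversed pair. A vanishing extra noise then removes
the condition on $\eta$, and mollification removes the condition on $f$. These
limits give only convergence in probability, which is upgraded to almost sure
convergence, first for almost every $x$ and then for every $x$.

All of these steps can be omitted. Run the model on the whole time axis, let
$X_t$ be the value of the perpetuity at time $t\in\R$, and put
$A_t:=\int_{-t}^0D_uf(Z_u)\ud u$. The reversed diffusion lives on the same
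space, with
\[
\zeta_t=Z_{-t},\qquad \frac{\chi^x_t}{X_{-t}}=\frac{x+A_t}{X_0+A_t}.
\]
By stationarity, $A_t/X_0$ has the law of the ratio between the parts of
\eqref{eq:X0} before and after time $t$. Hence $A_t\uparrow\infty$, and
$\chi^x_t/X_{-t}\to1$ for all $x$ at once. Birkhoff's theorem for
$(Z_{-t},X_{-t})$ finishes the proof.

\subsection*{Existing literature and connections}

Building a stationary solution from a two-sided input, and comparing other
solutions with it, is a classical method. It goes back to Loynes \cite{Loynes}
for queues and to Brandt \cite{Brandt} for affine recursions; see \cite{GLR}
for a recent account. In \cite{Brandt} the starting point is forgotten because
a Lyapunov exponent is negative. The monotonicity of $A$ takes the place of
that condition here. For L\'evy discounting, perpetuities are the stationary
laws of generalized Ornstein--Uhlenbeck processes \cite{CPY,LM}, and \cite{BS}
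extends this to modulation by a countable Markov chain. Closest to our argument
is Bertoin \cite[Section 2]{Bertoin}, who applies Birkhoff's theorem to the
two-sided stationary process in the L\'evy case.

The reversed drift of a diffusion, and its derivation by duality, are also
classical \cite{Nelson,Nagasawa,HP}. As our coefficients obey no growth bounds,
we include a short derivation. From \cite{KR} we take the process $X$, its
variation of constants formula, the reversal of stochastic integrals by Riemann
sums, and the process $Y$ of the appendix. No result of \cite{KR} is assumed.
Beyond standard stochastic calculus, the proof uses only the ergodicity of $Z$,
Birkhoff's theorem, and the solvability of the Dirichlet problem on a smooth
bounded domain.

\subsection*{Structure}

Section \ref{sec:setup} lists the assumptions, Section \ref{sec:main} states
the theorem, and Section \ref{sec:concl} comments on its scope. The proofs
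follow: finiteness of $X_0$ in Section \ref{sec:finite}, the reversed dynamics
in Section \ref{sec:dyn}, and convergence in Section \ref{sec:proof}. The
appendix is not needed for any of this. It gives a short proof of the other
principal result of \cite{KR}, the partial differential equation.

\section{Problem Setup}\label{sec:setup}

\subsection{The factor and the discount}

Let $E\subseteq\R^d$ be open and connected, and let $\gamma\in(0,1]$. H\"older
conditions on open sets are local, a prime denotes transposition, and repeated
indices are summed. The generator of \eqref{eq:Z} and its formal adjoint are
\[
L^Zu:=\tfrac12c^{ij}\partial^2_{ij}u+m^i\partial_iu,\qquad
\tilde L^Zu:=\tfrac12\partial^2_{ij}(c^{ij}u)-\partial_i(m^iu).
\]
The assumptions are those of \cite{KR}, except that $a$ may take either sign.
\begin{enumerate}
\item[(A1)] $E=\bigcup_nE_n$ for bounded domains $E_n$ with $C^{2,\gamma}$
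boundary and $\bar E_n\subset E_{n+1}$.
\item[(A2)] $m\in C^{1,\gamma}(E;\R^d)$, the matrix function
$c\in C^{2,\gamma}$ is symmetric and positive definite, and $\sigma=\sqrt c$.
\item[(A3)] The diffusion generated by $L^Z$ does not explode and is recurrent.
There is a strictly positive probability density $p\in C^{2,\gamma}(E)$ with
$\tilde L^Zp=0$.
\item[(A4)] $a\in C^{1,\gamma}(E;\R)$, $\theta\in C^{2,\gamma}(E;\R^d)$ and
$\eta\in C^{2,\gamma}(E;\R^k)$.
\end{enumerate}
Under $\PP$, the variable $Z_0$ has density $p$ and is independent of $(W,B)$,
and $Z$ is the strong solution of \eqref{eq:Z}. In particular $Z$ and $B$ are
independent. Conditions (A1)--(A3) make $Z$ a stationary ergodic Markov process
\cite[Sections 4.8--4.9]{Pinsky}. Thus, for Borel $q$ with negative part
$q_-\in L^1(p)$,
\begin{equation}\label{eq:lln}
\lim_{t\to\infty}\frac1t\int_0^tq(Z_u)\ud u=\int_Eqp\ud z\in(-\infty,\infty]
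\qquad\text{a.s.}
\end{equation}
Put $v:=\theta'c\theta+|\eta|^2$. The solution of \eqref{eq:D} is given by
$D_0=1$ and, for $s\le t$,
\begin{equation}\label{eq:logD}
\log\frac{D_s}{D_t}=\int_s^t\Big(a-\theta'm+\frac v2\Big)(Z_u)\ud u
+\int_s^t\theta(Z_u)'\ud Z_u+\int_s^t\eta(Z_u)'\ud B_u .
\end{equation}

\subsection{Finiteness of $X_0$}\label{subsec:finite}

Let $f:E\to[0,\infty)$ be Borel. The only further hypothesis we need is
\begin{equation}\label{eq:finite}
\PP[0<X_0<\infty]=1 .
\end{equation}
It says exactly that the law $\pi$ of $(Z_0,X_0)$ is a probability measure on
$F:=E\times(0,\infty)$. In \cite{KR} the following is assumed instead.
\begin{enumerate}
\item[(A5)] $0<\int_Efp\ud z<\infty$, and for some $\varepsilon>0$ the function
$a_\varepsilon:=a+\frac{1-\varepsilon}2v$ satisfies
$(a_\varepsilon)_-\in L^1(p)$ and $\int_Ea_\varepsilon p\ud z>0$.
\end{enumerate}

\begin{lem}\label{lem:finite}
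Under (A1)--(A5), $D_t\to0$ almost surely and \eqref{eq:finite} holds.
\end{lem}

\section{Main Result}\label{sec:main}

Write $(\dvg c)^i:=\partial_jc^{ij}$ and
\[
\mu:=c\frac{\nabla p}p+\dvg c-m .
\]
By Lemma \ref{lem:finite}, the next statement contains \cite[Theorem 2.4]{KR}.

\begin{thm}\label{thm:main}
Assume (A1)--(A4) and \eqref{eq:finite}. There is a filtered probability space
$(\Omega,(\mathcal F_t)_{t\ge0},\QQ)$ carrying independent Brownian motions
$\widehat W$ and $\widehat B$, of dimensions $d$ and $k$, and an adapted
$E$-valued process $\zeta$ such that $\zeta_0$ has density $p$ and
\begin{equation}\label{eq:zeta}
\mathrm d\zeta_t=\mu(\zeta_t)\ud t+\sigma(\zeta_t)\ud\widehat W_t .
\end{equation}
Let $\Delta$ and $\chi^x$, with $\Delta_0=1$ and $\chi^x_0=x>0$, solve
\begin{align}
\frac{\mathrm d\Delta_t}{\Delta_t}
&=\big(\theta'(m-\dvg c)+\nabla\cdot(c\theta)-a\big)(\zeta_t)\ud t
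+\theta(\zeta_t)'\ud\zeta_t+\eta(\zeta_t)'\ud\widehat B_t,\label{eq:Delta}\\
\mathrm d\chi^x_t
&=\chi^x_t\,\frac{\mathrm d\Delta_t}{\Delta_t}+f(\zeta_t)\ud t,\label{eq:chi}
\end{align}
and let $\widehat\pi^x_T:=\frac1T\int_0^T\delta_{(\zeta_t,\chi^x_t)}\ud t$.
Then there is $\Omega_0\in\mathcal F_\infty$ with $\QQ[\Omega_0]=1$ such that
\[
\lim_{T\to\infty}\widehat\pi^x_T(\omega)=\pi\ \text{ weakly on $F$, for every
$\omega\in\Omega_0$ and every $x>0$.}
\]
\end{thm}

As in \cite{KR}, the solutions of \eqref{eq:chi} are taken, for all $x$
together, in the form
\begin{equation}\label{eq:voc}
\chi^x_t=\Delta_t\Big(x+\int_0^t\frac{f(\zeta_u)}{\Delta_u}\ud u\Big).
\end{equation}

\begin{rem}
Condition \eqref{eq:finite} is strictly weaker than (A5). Let $Z$ be an
Ornstein--Uhlenbeck process with standard normal $p$, and take $D_t=e^{-t}$ and
$f(z)=e^{z^2/2}$. Then $f\notin L^1(p)$, but $X_0<\infty$ because
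$Z_t^2/t\to0$ almost surely.
\end{rem}

\section{Conclusion}\label{sec:concl}

One path of the reversed process recovers $\pi$ whenever $\pi$ is a probability
measure on $F$. Once $Z$ is known to be ergodic, the diffusion structure serves
only to identify the equations \eqref{eq:zeta} and \eqref{eq:Delta}. The
convergence itself uses neither the Markov property of $(\zeta,\chi^x)$ nor any
regularity of $\pi$. The argument gives no rate of convergence.

\section{Proof from Section \ref{subsec:finite}}\label{sec:finite}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Let $M:=\int_0^\cdot(\theta'\sigma)(Z_u)\ud W_u+\int_0^\cdot\eta(Z_u)'\ud B_u$,
so that $[M]=\int_0^\cdot v(Z_u)\ud u$. With $\mathcal E$ the stochastic
exponential,
\[
D_t=\exp\Big(-\int_0^ta_\varepsilon(Z_u)\ud u\Big)\,
\mathcal E(-\varepsilon M)_t^{1/\varepsilon}.
\]
A positive local martingale has almost surely bounded paths. Fix
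$0<\kappa<\int_Ea_\varepsilon p\ud z$. Then \eqref{eq:lln} gives
$D_t\le Ce^{-\kappa t}$ for all $t$, with $C$ random and almost surely finite.
Again by \eqref{eq:lln}, $t^{-1}\int_0^tf(Z_u)\ud u$ has a limit in
$(0,\infty)$. Hence
\[
0<X_0\le C\sum_{n\ge0}e^{-\kappa n}\int_0^{n+1}f(Z_u)\ud u<\infty .\qedhere
\]
\end{proof}

\section{Dynamics in Reversed Time}\label{sec:dyn}

Let $\Omega$ be the space of continuous paths $(Z,B):\R\to E\times\R^k$ with
$B_0=0$. Under $\QQ$, let $Z$ be the two-sided stationary extension of the
factor, and let $B$ be an independent two-sided Brownian motion. In this
section and the next, $\EE$ is expectation under $\QQ$. The shifts
\[
\vartheta_s(Z,B):=(Z_{s+\cdot},\,B_{s+\cdot}-B_s),\qquad s\in\R,
\]
form a jointly measurable flow that preserves $\QQ$.

The It\^o integrals in \eqref{eq:logD} now make sense for all real $s\le t$.
They are limits in probability of left-endpoint Riemann sums, so they are
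additive over intervals and commute with the shifts. Thus \eqref{eq:logD} and
$D_0=1$ define a continuous positive process $(D_t)_{t\in\R}$, and for each
$s$, almost surely,
\begin{equation}\label{eq:cocycle}
D_t\circ\vartheta_s=D_{s+t}/D_s\qquad\text{for all }t\in\R .
\end{equation}
The law of $(Z_t,D_t)_{t\ge0}$ is the same under $\QQ$ as under $\PP$.

For $t\ge0$ put $\zeta_t:=Z_{-t}$ and $\widehat B_t:=B_{-t}$. Let
$(\mathcal F_t)$ be the right-continuous filtration generated by
$(\zeta,\widehat B)$ and all $\QQ$-null sets. Then $\zeta_0$ has density $p$,
and $\widehat B$ is an $(\mathcal F_t)$-Brownian motion independent of $\zeta$.

\begin{prop}\label{prop:zeta}
The process $\zeta$ solves \eqref{eq:zeta} for an $(\mathcal F_t)$-Brownian
motion $\widehat W$ independent of $\widehat B$.
\end{prop}

\begin{proof}
Let $L^\zeta:=\frac12c^{ij}\partial^2_{ij}+\mu^i\partial_i$ and
$\phi\in C_c^\infty(E)$. We show that
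\[
N_t:=\phi(\zeta_t)-\phi(\zeta_0)-\int_0^tL^\zeta\phi(\zeta_u)\ud u
\]
is a martingale. The product rule gives
$\tilde L^Z(p\phi)=\phi\,\tilde L^Zp+p\,L^\zeta\phi=p\,L^\zeta\phi$.

Fix $\psi\in C_c^\infty(E)$, $\lambda>0$, and $n$ so large that $E_n$ contains
the support of $\phi$. On the smooth bounded domain $E_n$, the operator $L^Z$
is uniformly elliptic with H\"older coefficients. So there is
$u_n\in C^2(\bar E_n)$ with $\lambda u_n-L^Zu_n=\psi$ in $E_n$ and $u_n=0$ on
$\partial E_n$ \cite[Theorem 6.14]{GT}. Let
$\tau_n:=\inf\{t\ge0:Z_t\notin E_n\}$. It\^o's formula gives
$u_n(Z_0)=\EE[\int_0^{\tau_n}e^{-\lambda t}\psi(Z_t)\ud t\mid Z_0]$ on
$\{Z_0\in E_n\}$. Integrating by parts,
\[
\int_E\psi\phi p\ud z=\int_{E_n}u_n\,(\lambda\phi-L^\zeta\phi)\,p\ud z
=\EE\int_0^{\tau_n}e^{-\lambda t}\psi(Z_t)\,
(\lambda\phi-L^\zeta\phi)(Z_0)\ud t .
\]
Let $n\to\infty$, so that $\tau_n\uparrow\infty$, and use dominated
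convergence. Since $(Z_t,Z_0)$ has the law of $(\zeta_0,\zeta_t)$, we obtain
\begin{align*}
0&=\int_0^\infty e^{-\lambda t}\,
\EE\big[\psi(\zeta_0)(\lambda\phi-L^\zeta\phi)(\zeta_t)\big]\ud t
-\EE[\psi(\zeta_0)\phi(\zeta_0)]\\
&=\lambda\int_0^\infty e^{-\lambda t}\,\EE[\psi(\zeta_0)N_t]\ud t .
\end{align*}
The function $t\mapsto\EE[\psi(\zeta_0)N_t]$ is continuous and grows at most
linearly, so it vanishes by uniqueness of Laplace transforms. As $\psi$ is
arbitrary, $\EE[N_t\mid\zeta_0]=0$. The Markov property is symmetric in time,
so $\zeta$ is a stationary Markov process. Therefore
\[
\EE[N_{s+t}-N_s\mid\zeta_u,\ 0\le u\le s]=\EE[N_{s+t}-N_s\mid\zeta_s]=0 .
\]
Since $\widehat B$ is independent of $\zeta$, $N$ is also an
$(\mathcal F_t)$-martingale.

Now take $\phi$ equal to $z^i$, and then to $z^iz^j$, on each $E_n$. This shows
that $K:=\zeta-\zeta_0-\int_0^\cdot\mu(\zeta_u)\ud u$ is a continuous local
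martingale with $[K^i,K^j]=\int_0^\cdot c^{ij}(\zeta_u)\ud u$. By L\'evy's
theorem, $\widehat W:=\int_0^\cdot\sigma^{-1}(\zeta_u)\ud K_u$ is a Brownian
motion, and \eqref{eq:zeta} holds. Being a functional of $\zeta$, $\widehat W$
is independent of $\widehat B$.
\end{proof}

\begin{prop}\label{prop:Delta}
The solution of \eqref{eq:Delta} is $\Delta_t=1/D_{-t}$.
\end{prop}

\begin{proof}
A left-endpoint Riemann sum on $[-t,0]$ is minus a right-endpoint sum for the
reversed paths on $[0,t]$. Right-endpoint sums converge in probability to the
It\^o integral plus the covariation. By Proposition \ref{prop:zeta},
$\mathrm d[\theta^i(\zeta),\zeta^i]_u=(c^{ij}\partial_j\theta^i)(\zeta_u)\ud u$
and $[\eta^i(\zeta),\widehat B^i]=0$. Hence
\begin{align*}
-\int_{-t}^0\theta(Z_u)'\ud Z_u&=\int_0^t\theta(\zeta_u)'\ud\zeta_u
+\int_0^t\big(\nabla\cdot(c\theta)-\theta'\dvg c\big)(\zeta_u)\ud u,\\
-\int_{-t}^0\eta(Z_u)'\ud B_u&=\int_0^t\eta(\zeta_u)'\ud\widehat B_u .
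\end{align*}
Let $U_t$ be the integral over $[0,t]$ of the right side of \eqref{eq:Delta},
so that $[U]_t=\int_0^tv(\zeta_u)\ud u$. Substituting the two identities into
\eqref{eq:logD} on $[-t,0]$ gives $-\log D_{-t}=U_t-\frac12[U]_t$. By
continuity this holds almost surely for all $t$, and so
$1/D_{-t}=\mathcal E(U)_t=\Delta_t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

The product of an ergodic flow and a mixing flow is ergodic. We recall the
standard argument in the case at hand.

\begin{lem}\label{lem:erg}
The flow $(\vartheta_s)_{s\in\R}$ is ergodic under $\QQ$.
\end{lem}

\begin{proof}
For $i=1,2$ let $\xi_i=\alpha_i\beta_i$, where $\alpha_i$ and $\beta_i$ are
bounded functionals of $(Z_u)_{|u|\le r}$ and $(B_u)_{|u|\le r}$ respectively.
For $t>2r$, independence gives
$\EE[\xi_1(\xi_2\circ\vartheta_t)]
=\EE[\alpha_1(\alpha_2\circ\vartheta_t)]\,\EE[\beta_1]\,\EE[\beta_2]$.
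Since $Z$ is ergodic,
\[
\lim_{T\to\infty}\frac1T\int_0^T\EE[\xi_1(\xi_2\circ\vartheta_t)]\ud t
=\EE[\xi_1]\,\EE[\xi_2].
\]
Such products span a dense subspace of $L^2(\QQ)$, so the limit holds for all
$\xi_1,\xi_2\in L^2(\QQ)$. Taking both to be the indicator of an invariant
event $H$ gives $\QQ[H]=\QQ[H]^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Section \ref{sec:dyn} provides the probability space and the processes. Define
\[
X_t:=\frac1{D_t}\int_t^\infty D_uf(Z_u)\ud u\quad(t\in\R),\qquad
A_t:=\int_{-t}^0D_uf(Z_u)\ud u\quad(t\ge0).
\]
By Proposition \ref{prop:Delta} and \eqref{eq:voc}, almost surely,
\begin{equation}\label{eq:key}
X_{-t}=\Delta_t(X_0+A_t),\qquad \chi^x_t=\Delta_t(x+A_t)
\qquad\text{for all }t\ge0,\ x>0 .
\end{equation}
By \eqref{eq:cocycle}, $X_t=X_0\circ\vartheta_t$ almost surely for each $t$. In
particular $X_{-n}<\infty$ for all integers $n$, so the non-decreasing process
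$A$ is almost surely finite at all times.

Again by \eqref{eq:cocycle}, for each $t\ge0$,
\[
\frac{A_t}{X_0}\circ\vartheta_t
=\frac{\int_0^tD_uf(Z_u)\ud u}{\int_t^\infty D_uf(Z_u)\ud u}\qquad\text{a.s.}
\]
The right side tends to $\infty$ almost surely, by \eqref{eq:finite}. Since
$\vartheta_t$ preserves $\QQ$, $A_t/X_0\to\infty$ in probability. By
monotonicity,
\begin{equation}\label{eq:A}
A_t\uparrow\infty\qquad\text{a.s.}
\end{equation}

By Fubini's theorem, almost surely $(\zeta_t,X_{-t})=(Z_0,X_0)\circ
\vartheta_{-t}$ for Lebesgue-almost every $t$. Birkhoff's theorem for the
ergodic flow $(\vartheta_{-t})$ therefore gives, for each $h\in C_c(F)$,
\begin{equation}\label{eq:birk}
\lim_{T\to\infty}\frac1T\int_0^Th(\zeta_t,X_{-t})\ud t=\int_Fh\ud\pi
\qquad\text{a.s.}
\end{equation}
As $C_c(F)$ is separable in the supremum norm, one null set serves for all $h$.

Let $\Omega_0$ be the event on which $0<X_0<\infty$, $A$ is finite, and
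\eqref{eq:key}--\eqref{eq:birk} hold. It has probability one, so it belongs to
$\mathcal F_\infty$, and it does not depend on $x$. On $\Omega_0$, for every
$x>0$,
\[
\log\chi^x_t-\log X_{-t}=\log\frac{x+A_t}{X_0+A_t}\longrightarrow0 .
\]
For $h\in C_c(F)$ the map $(z,y)\mapsto h(z,e^y)$ is uniformly continuous, so
$h(\zeta_t,\chi^x_t)-h(\zeta_t,X_{-t})\to0$. With \eqref{eq:birk} this yields
$\int h\ud\widehat\pi^x_T\to\int h\ud\pi$ for all $h\in C_c(F)$. Since
$\widehat\pi^x_T$ and $\pi$ are probability measures on $F$, the convergence is
weak. \qed

\appendix

\section{The Partial Differential Equation}

Let $\PP^z$ and $\EE^z$ refer to the model started from $Z_0=z$, and set
$g(z,x):=\PP^z[X_0\le x]$ for $(z,x)\in F$. Define
\[
L:=L^Z+x(c\theta)^i\partial_i\partial_x+\tfrac12x^2v\,\partial_x^2
+\big(x(a+v)-f\big)\partial_x .
\]

\begin{thm}[{\cite[Theorem 2.1]{KR}}]
Assume (A1)--(A5), $f\in C^{1,\gamma}(E)$, and $|\eta|>0$ on $E$. Then
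$g\in C^{2,\gamma}(F)$. It is the only $C^2$ solution of $Lg=0$ with values in
$[0,1]$ that tends to $0$ as $x\to0$ and to $1$ as $x\to\infty$, uniformly for
$z$ in each $E_n$.
\end{thm}

\begin{proof}
For continuous $q$, \eqref{eq:lln} holds under every $\PP^z$
\cite[Theorem 4.9.5]{Pinsky}. So does Lemma \ref{lem:finite}, with the same
proof. Put $Y_t:=D_t^{-1}\big(x-\int_0^tD_uf(Z_u)\ud u\big)$. By It\^o's
formula $(Z,Y)$ has generator $L$, which is locally uniformly elliptic on $F$
because $|\eta|>0$.

\emph{The equation.} Let $G$ be an open ball with $\bar G\subset F$, and let
$\rho$ be the exit time of $(Z,Y)$ from $G$, which is almost surely finite by
ellipticity. For bounded Borel $\varphi$ on $\partial G$, put
$H\varphi(z,x):=\EE^z[\varphi(Z_\rho,Y_\rho)]$. Since
$X_0-x=D_\rho(X_\rho-Y_\rho)$, the strong Markov property gives $g=Hg$ in $G$.

For continuous $\varphi$, the Dirichlet problem $Lu=0$ in $G$, $u=\varphi$ on
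$\partial G$, has a classical solution \cite[Theorem 6.13]{GT}, and it equals
$H\varphi$ by It\^o's formula. By the interior Schauder estimates
\cite[Theorem 6.2]{GT}, a bounded pointwise limit of classical solutions is a
classical solution. The monotone class theorem now shows that $H\varphi$ is a
classical solution in $G$ for every bounded Borel $\varphi$. Thus $Lg=0$ on
$F$. The coefficients of $L$ are $C^{1,\gamma}$, so
$g\in C^3(F)\subset C^{2,\gamma}(F)$ by \cite[Theorem 6.17]{GT}.

\emph{The boundary values.} Since $0<X_0<\infty$ under each $\PP^z$, the two
limits hold pointwise, and they are monotone. Dini's theorem makes them uniform
on $\bar E_n$.

\emph{Uniqueness.} Let $\tilde g$ be another such solution, and let
$\tau:=\inf\{t\ge0:Y_t=0\}$. The process $\tilde g(Z,Y)$ is a bounded local
martingale on $[0,\tau)$. It therefore has an almost sure limit $\ell$ as
$t\uparrow\tau$, and $\EE^z[\ell]=\tilde g(z,x)$. On $\{X_0>x\}$ we have
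$\tau<\infty$, and $Z$ stays in some $E_n$ up to time $\tau$, so $\ell=0$. On
$\{X_0<x\}$ we have $\tau=\infty$ and $Y_t\ge(x-X_0)/D_t\to\infty$, while $Z$
visits $E_1$ at arbitrarily large times, so $\ell=1$. Finally
$\PP^z[X_0=x]=0$, because $g$ is continuous. Hence $\tilde g=g$.
\end{proof}

\end{document}
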